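\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
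\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{The basic Euler characteristic under deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the basic Euler characteristic and the basic signature of a
Riemannian foliation on a closed manifold are deformation invariants. They are
constant near every foliation whose leaf closures have virtually polycyclic
fundamental group, hence invariant for flows and on simply connected manifolds.
In general they are not: the basic Euler characteristic can jump whenever the
dimension and the codimension are both at least two. The main tool is a limit
of basic de Rham complexes.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic and the signature of a closed manifold are indices of
elliptic operators, and such an index does not change when the operator is
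deformed. Much of index theory rests on this principle. We ask whether it still
holds when the manifold is replaced by the leaf space of a Riemannian
foliation, and the foliation itself is deformed.

Let $\F$ be a foliation of dimension $p$ and codimension $q\geq 1$ on a closed,
connected manifold $M$. The forms that are locally pulled back from a
transversal are called \emph{basic}. They make up a complex $\Omega_B^*(M,\F)$,
with cohomology $H_B^*(M,\F)$. The foliation is \emph{Riemannian} if $T\F$ is
the kernel of a positive semidefinite symmetric $2$-tensor $g$ that is
invariant under all flows along the leaves. Then $H_B^*(M,\F)$ has finite
dimension \cite{EKHS}, and one has the \emph{basic Euler characteristic}
\begin{equation*}
\chi_B(M,\F)=\sum_{j=0}^q(-1)^j\dim H_B^j(M,\F).
\end{equation*}
If $\F$ is transversely oriented and $4$ divides $q$, one also has the
\emph{basic signature} $\sign_B(M,\F)$ of \cite{HR}. Statements about the
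signature will always refer to this case. We write $\mathcal{R}_q(M)$ for the
space of all such tensors $g$ of rank $q$, with the $C^\infty$ topology. A
\emph{deformation} is a path in $\mathcal{R}_q(M)$.

For a fixed foliation these numbers are well understood. Belfi, Park and
Richardson \cite{BPR} computed $\chi_B$ from the critical leaf closures of a
basic vector field, and showed that it vanishes if some basic vector field is
nowhere tangent to $\F$. Basic cohomology is invariant under homeomorphisms
\cite{EKN}, and index formulas for basic Dirac operators are given in
\cite{BKR} and \cite{GL}. These formulas are built from the leaf closures,
which do not vary continuously with $\F$. Already for linear flows on a torus,
the space of basic functions has dimension one or infinity according to the
slope. So the usual proof that an index is stable does not apply.

Nozawa \cite{N2} asked whether basic cohomology is invariant under
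deformations. He studied the top degree, and gave an example in which the lower
Betti numbers change. For the Euler characteristic the known results are
positive but special. Habib and Richardson \cite[Section 6]{HR} proved that
$\chi_B$ and $\sign_B$ are stable for a class of non-taut foliations of
codimension two. Caramello and T\"oben \cite[Theorem 7.4]{CT} used the theorem
of \cite{BPR} to prove that $\chi_B$ is preserved by the \emph{regular}
deformations of a Killing foliation, which come from moving a subgroup inside a
fixed torus. Ra\'zny \cite{Rz} studied the semicontinuity of basic Betti and
Hodge numbers. Here we treat arbitrary deformations.

In Section 2 we attach to a convergent sequence $\F_k\to\F_0$, after passing to
a subsequence, a subcomplex of $\Omega_B^*(M,\F_0)$. Its Euler characteristic
and signature are those of $\F_k$ for large $k$ (Theorem \ref{limit}). It
follows that in any family both invariants are locally constant on a dense open
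set of parameters.

In Section 3 we compare this subcomplex with the whole basic complex. The
result is Theorem \ref{stability}: Suppose that a leaf closure of $\F$ has
virtually polycyclic fundamental group, or that the lift of $\F$ to the
universal cover is transversely compact. Then
\begin{equation*}
\chi_B(M,\F')=\chi_B(M,\F),\qquad \sign_B(M,\F')=\sign_B(M,\F)
\end{equation*}
for every Riemannian foliation $\F'$ near $\F$. Nothing is assumed about the
leaves of $\F'$. In particular, both numbers are invariant under all
deformations if $\pi_1(M)$ is virtually polycyclic, or if $p=1$ (Corollary
\ref{invariance}).

In Section 4 we show that neither number is a deformation invariant in general.
There is a bundle of genus three surfaces over the $2$-torus, so that
$\chi_B=0$, which deforms smoothly into Riemannian foliations with $\chi_B=2$.
Similar examples exist for all $p,q\geq2$ (Theorem \ref{jump}). Thus $\chi_B$ is
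a deformation invariant of Riemannian foliations of dimension $p$ and
codimension $q$ if and only if $\min(p,q)\leq1$.

\section{Limits of basic de Rham complexes}

We first recall Molino's construction \cite{Mo}. Let $g\in\mathcal{R}_q(M)$
define $\F$. Put $O=SO(q)$ if $\F$ is transversely orientable, in which case we
fix an orientation, and $O=O(q)$ otherwise. The principal $O$-bundle $P$ of
transverse orthonormal frames is connected. The canonical form and the
transverse Levi-Civita connection combine to a pointwise surjective one-form
$\omega$ on $P$ with values in $E=\R^q\oplus\mathfrak{o}(q)$. Its kernel
defines the lifted foliation $\widehat\F$, and
\begin{equation}\label{structure}
d\omega(Y,Z)=-c(\omega(Y),\omega(Z))
\end{equation}
for a basic function $c:P\to\Hom(\ext^2E,E)$. Since the connection is metric
and torsion-free, $\tr c(v,\cdot)=0$ for all $v\in E$.

Fix an $O$-invariant metric on $P$; inner products and divergences will refer
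to it. For $v\in E$, let $X_v$ be the vector field orthogonal to $\widehat\F$
with $\omega(X_v)=v$. Then
\begin{equation}\label{lie}
\mathcal{L}_{X_v}\omega=-c(v,\omega),
\end{equation}
so the flow of $X_v$ maps leaves to leaves. We write $X_j=X_{e_j}$ for the
standard basis $e_1,\dots,e_q$ of $\R^q$.

\begin{definition}
A subalgebra $\A\subset C^\infty(P)$ is \emph{admissible} for $g$ if
\begin{enumerate}
\item $\A=\varpi^*C^\infty(W)$ for a fibration $\varpi:P\to W$ whose fibers are
connected unions of leaves;
\item $\A$ is invariant under $O$ and under every $X_v$, and contains the
components of $c$.
\end{enumerate}
\end{definition}

By Molino's theorem the algebra of all basic functions on $P$ is admissible,
the fibers being the leaf closures. For any admissible $\A$, we use $\omega$ to
regard
\begin{equation*}
\widehat\Omega(\A)=\A\otimes\ext E^*\quad\text{and}\quad
\Omega(\A)=\left(\A\otimes\ext(\R^q)^*\right)^O
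\end{equation*}
as subcomplexes of $\Omega^*(P)$. The second is a subcomplex of
$\Omega_B^*(M,\F)$, equal to it when $\A$ consists of all basic functions. Its
differential is $d=\sum e^j\wedge X_j$.

Let $\Pi:C^\infty(P)\to\A$ be the $L^2$-orthogonal projection. It is given by
averaging over the fibers, so it is $\A$-linear and does not increase the
supremum norm. Define $\tau$ to be the one-form that vanishes on $\widehat\F$
and satisfies $\tau(X_v)=\Pi(\dv X_v)$. This function is the divergence of the
projection of $X_v$ to $W$, for the pushed-forward measure. It vanishes for
$v\in\mathfrak{o}(q)$, so $\tau\in\Omega^1(\A)$. With $\tau_j=\tau(X_j)$, the
adjoint of $X_j$ on $\A$ is $-X_j-\tau_j$. For $s\in\R$ we therefore have the
following operators on $\Omega(\A)$:
\begin{equation}\label{adjoint}
d_s=d+s\tau\wedge,\qquad d_s^*=-\sum i(e_j)\left(X_j+(1-s)\tau_j\right),\qquad
D_s=d_s+d_s^*.
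\end{equation}
The next lemma is the basic Hodge theory of \cite{EK}, \cite{PR} and \cite{HR},
restated for $\A$.

\begin{lemma}\label{hodge}
Let $\A$ be admissible.
\begin{enumerate}
\item The form $\tau$ is closed.
\item The operator $D_s$ is essentially self-adjoint, with compact resolvent
and smooth eigenforms. Its kernel is isomorphic to the cohomology $H_s^*(\A)$
of $(\Omega(\A),d_s)$.
\item Suppose that $O=SO(q)$ and that $\eta\in\Omega^1(\A)$ is closed. The
cohomology of $d+\eta\wedge$ in degree $q$ has dimension one if
$\eta-\tau=d\log u$ for a positive $u\in\Omega^0(\A)$, and vanishes otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $d_0^*=\pm{*}d_1{*}$, where $*$ is the transverse star operator. Hence
$0=(d_0^*)^2d\tau=\pm|d\tau|^2$, which proves (1).

The projections of $X_1,\dots,X_q$ and the tangents to the $O$-orbits span
$TW$. So the sum of $D_s^2$ and the nonnegative Casimir operator of $O$ is an
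elliptic operator on $C^\infty(W)\otimes\ext(\R^q)^*$. It is formally
self-adjoint, commutes with $O$, and equals $D_s^2$ on invariant sections. This
gives (2).

The same argument applies to $d+\eta\wedge$. If $\nu$ is the transverse volume
form, then $u\nu$ is harmonic for this differential exactly when
$du=(\eta-\tau)u$. A nonzero solution never vanishes and is unique up to scale,
which proves (3).
\end{proof}

Let $\chi(\A)$ be the Euler characteristic of $H_0^*(\A)$. It is the index of
$D_0$ from even to odd forms. If $O=SO(q)$ and $q=4\ell$, let $\sign(\A)$ be
the signature of the product
\begin{equation*}
H_{1/2}^{2\ell}(\A)\times H_{1/2}^{2\ell}(\A)\longrightarrow H_1^q(\A)=\R[\nu].
\end{equation*}
By (\ref{adjoint}),
\begin{equation}\label{dirac}
D_{1/2}=\sum\left(e^j\wedge-\,i(e_j)\right)Y_j,\qquad Y_j=X_j+\tfrac12\tau_j,
\end{equation}
and each $Y_j$ is skew-adjoint on $\A$. Thus $D_{1/2}$ anticommutes with the
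usual involution defined by $*$, and its index for this grading is $\sign(\A)$.
For the algebra of all basic functions, $-\tau$ is cohomologous to the basic
part of the mean curvature form, and these two numbers are $\chi_B(M,\F)$ and
$\sign_B(M,\F)$.

Now let $g_k\to g_0$ in $\mathcal{R}_q(M)$, with foliations $\F_k$ and $\F_0$.
For large $k$, a fixed complement to $T\F_0$ is also a complement to $T\F_k$,
and polar decomposition identifies the frame bundles with a single bundle $P$.
By the Koszul formula, $\omega_k\to\omega_0$ in $C^\infty$. Hence $c_k\to c_0$
and $X_{k,v}\to X_{0,v}$. Let $\A_k$ be the algebra of all basic functions of
$\widehat\F_k$, and $\Pi_k$ its projection.

\begin{lemma}\label{uniform}
For each $r$, the operators $\Pi_k$ are uniformly bounded in the $C^r$ norm.
Consequently there is a subsequence along which $\Pi_kf$ converges in
$C^\infty$ for every $f\in C^\infty(P)$.
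\end{lemma}

\begin{proof}
For $X=X_{k,v}$ we have
\begin{equation*}
X\Pi_kf=\Pi_k(Xf+f\dv X)-(\Pi_kf)\,\Pi_k(\dv X).
\end{equation*}
Indeed, both sides lie in $\A_k$, and integration by parts shows that they have
the same inner product with every element of $\A_k$. The derivatives of
$\Pi_kf$ along the leaves vanish. So a uniform bound in $C^r$ gives one in
$C^{r+1}$, and for $r=0$ the bound is $1$. The last assertion follows from the
Arzel\`a--Ascoli theorem and a diagonal argument on a countable dense set of
functions.
\end{proof}

We pass to such a subsequence. Write $\Pi_\infty f=\lim\Pi_kf$, and let
$\A_\infty$ be the image of $\Pi_\infty$. A limit of the fibrations by leaf
closures also appears in \cite{N2}.

\begin{lemma}\label{admissible}
The space $\A_\infty$ is admissible for $g_0$, and $\Pi_\infty$ is its
projection.
\end{lemma}

\begin{proof}
If $a_k\in\A_k$ and $a_k\to a$ in $C^\infty$, even along a further subsequence,
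then $\Pi_ka-a_k=\Pi_k(a-a_k)\to0$, so $\Pi_\infty a=a$. Thus $\A_\infty$ is
the set of such limits. It is therefore a subalgebra of $\A_0$ that contains
the components of $c_0$. It is invariant under $O$, under the fields $X_{0,v}$,
and under their flows.

These flows and the flows along $\widehat\F_0$ generate a transitive group of
diffeomorphisms of $P$. So the differentials of the elements of $\A_\infty$
span a subbundle of $T^*P$, say of rank $r$, which defines a foliation of
codimension $r$. Near any point, $r$ elements of $\A_\infty$ serve as
transverse coordinates. Hence the leaves of this foliation are the components
of the common level sets of $\A_\infty$, so are compact, and they have no
holonomy. By Reeb stability they are the fibers of a fibration $\varpi:P\to W$,
and $\A_\infty\subset\varpi^*C^\infty(W)$.

For the reverse inclusion, let $a\in\A_\infty^r$ induce a chart on $U\subset W$
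and let $\psi\in C_c^\infty(a(U))$. Choose an open set $U'$ with compact
closure in $U$ such that $a(U')$ contains the support of $\psi$. For large $k$,
the function $\psi(\Pi_ka)$ vanishes near the boundary of $\varpi^{-1}(U')$.
Its extension by zero from $\varpi^{-1}(U')$ lies in $\A_k$, and converges to
the extension by zero of $\psi(a)$. A partition of unity now gives
$\A_\infty=\varpi^*C^\infty(W)$. Finally, $\Pi_\infty$ is an orthogonal
projection, being a strong limit of orthogonal projections.
\end{proof}

In particular, the forms $\tau_k$ of the algebras $\A_k$ converge in $C^\infty$
to the form $\tau_\infty$ of $\A_\infty$. The following theorem is analogous to
Fukaya's theorem on the spectra of collapsing manifolds \cite{Fu1}.

\begin{theorem}[Limit Index Theorem]\label{limit}
For all large $k$ in the subsequence,
\begin{equation*}
\chi_B(M,\F_k)=\chi(\A_\infty),\qquad \sign_B(M,\F_k)=\sign(\A_\infty),
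\end{equation*}
and $\dim H_B^j(M,\F_k)\leq\dim H_0^j(\A_\infty)$ for every $j$.
\end{theorem}

\begin{proof}
Fix $s\in\{0,\frac12\}$, and write $D^{(k)}$ and $D^{(\infty)}$ for the
operators $D_s$ of $\A_k$ and $\A_\infty$. We claim that
\begin{equation}\label{garding}
\|\alpha\|_1\leq C\left(\|D^{(k)}\alpha\|+\|\alpha\|\right),\qquad
\alpha\in\Omega(\A_k),
\end{equation}
where $\|\cdot\|_1$ is the first Sobolev norm on $P$ and $C$ is independent of
$k$. As a function on $P$, the form $\alpha$ is $O$-equivariant and constant on
the leaves, so $\|\alpha\|_1\leq C(\sum\|Y_j\alpha\|+\|\alpha\|)$. By
(\ref{dirac}), $D_{1/2}^2+\sum Y_j^2$ is a first order operator with uniformly
bounded coefficients. Therefore
\begin{equation*}
\sum\|Y_j\alpha\|^2\leq\|D_{1/2}\alpha\|^2+C\|\alpha\|_1\|\alpha\|.
\end{equation*}
Since $D_0-D_{1/2}$ is uniformly bounded, (\ref{garding}) follows. The same
estimate holds for $k=\infty$.

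The operators $T_k=(D^{(k)}+i)^{-1}\Pi_k$, for $k\leq\infty$, all act on one
Hilbert space, that of the equivariant $L^2$ functions
$P\to\ext(\R^q)^*\otimes\C$. By Lemma \ref{hodge}, for a dense set of $f$ we
have $\Pi_\infty f=(D^{(\infty)}+i)\alpha$ with $\alpha$ smooth. Then
$\alpha_k=\Pi_k\alpha$ converges to $\alpha$ in $C^\infty$, and
\begin{equation*}
\|T_kf-\alpha_k\|\leq\|\Pi_kf-(D^{(k)}+i)\alpha_k\|\longrightarrow0.
\end{equation*}
So $T_k\to T_\infty$ strongly, and in the same way $T_k^*\to T_\infty^*$
strongly. Let $f_k$ be any unit vectors. The sequence $(T_k-T_\infty)f_k$ tends
weakly to zero, by the convergence of the adjoints. It is relatively compact,
by (\ref{garding}) and Rellich's lemma. Hence $T_k\to T_\infty$ in norm.

It follows that $T_k^*T_k=(1+(D^{(k)})^2)^{-1}\Pi_k$ converges in norm. Let
$\varepsilon>0$ be smaller than every positive eigenvalue of
$(D^{(\infty)})^2$. The spectral projection of $(D^{(k)})^2$ for
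$[0,\varepsilon]$ then converges in norm to the projection onto
$\ker D^{(\infty)}$. These projections preserve the degree if $s=0$, and
commute with the signature involution if $s=\frac12$. So for large $k$ their
ranges have the same graded dimensions. This gives the inequalities. It also
gives the equalities, because positive eigenvalues contribute nothing to an
index.
\end{proof}

\begin{corollary}\label{generic}
In a continuous family of Riemannian foliations on $M$, parametrized by a
manifold, $\chi_B$ and $\sign_B$ are locally bounded. They are locally constant
on a dense open set of parameters.
\end{corollary}

\begin{proof}
Every convergent sequence of parameters has a subsequence on which both numbers
are constant, which gives the first assertion. The second is local, so we may
use one bundle $P$ for all parameters. The inclusion $\A_\infty\subset\A_0$
shows that $t\mapsto\|\Pi_tf\|$ is upper semicontinuous for each $f$. By
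Baire's theorem there is a dense set of parameters $t$ at which these functions
are continuous for a countable dense set of $f$. Every sequence tending to such
a $t$ has $\A_\infty=\A_t$. By Theorem \ref{limit}, both numbers are constant
near $t$.
\end{proof}

\section{Stability of the basic Euler characteristic}

It remains to compare $\A_\infty$ with $\A_0$. We will do this one fiber at a
time. For an admissible algebra $\A$, let $\fk(\A)\subset P\times E$ be the
subbundle $\omega(\ker d\varpi)$. Its fiber at $x$ consists of the $v$ for
which the projection of $X_v$ vanishes at $\varpi(x)$. It is therefore constant
along each fiber $N$ of $\varpi$, as is $c$. By (\ref{structure}), $c$ makes it
a Lie algebra $\fg$, and $\omega|_N$ is a surjective $\fg$-valued
Maurer--Cartan form.

In other words, $\widehat\F|_N$ is a Lie foliation. Let $G$ be the simply
connected group with Lie algebra $\fg$. Integrating $\omega$ along loops gives
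the holonomy homomorphism $\rho:\pi_1(N)\to G$, whose image we call $\Gamma$.
By Fedida's theorem \cite[Chapter 4]{Mo}, the basic complex of $N$ is the
complex $\Omega^*(G)^\Gamma$ of forms invariant under left translation by
$\Gamma$, and the leaf closures in $N$ are the fibers of a fibration
$N\to\overline\Gamma\backslash G$. In particular $\overline\Gamma$ is
cocompact.

\begin{lemma}\label{flat}
The connection $\nabla=d+c(\omega,\cdot)$ on $P\times E$ preserves $\fk(\A)$
and its bracket, and is flat on $\fk(\A)$. Parallel transport along a leaf is
the identity of $E$. The monodromy on $\pi_1(N)$ is $\Ad\circ\rho$. Moreover,
$\tau|_N=\tr\ad(\omega|_N)$.
\end{lemma}

\begin{proof}
Any path is a trajectory of a time-dependent field $X_{v(t)}+Z_t$ with $Z_t$
tangent to the leaves. The flow of this field permutes the fibers of $\varpi$.
By (\ref{lie}) its differential, read through $\omega$, is parallel transport.
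This linear map is the same for all starting points in a fiber. So it carries
the Maurer--Cartan form of one fiber to that of another, and preserves $\fk(\A)$
and the bracket.

The identity $d^2\omega=0$ says that the curvature of $\nabla$ on $(X_u,X_v)$
sends $\xi\in E$ to $-(X_\xi c)(u,v)$. This vanishes for $\xi\in\fk(\A)$. The
other components of the curvature vanish because the connection form is basic.
On a leaf $\nabla=d$, and on $\fk(\A)|_N$ we have $\nabla=d+\ad\omega$.

Finally, for $v\in\fg$ the projection of $X_v$ has a zero at $\varpi(N)$. Its
divergence there is the trace of its linearization, which is $-c(v,\cdot)$
acting on $E/\fg$. Since $\tr c(v,\cdot)=0$ on $E$, this trace is $\tr\ad v$.
\end{proof}

For the algebra of all basic functions, the parallel sections of $\fk(\A)$ form
Molino's commuting sheaf. From now on $\varpi$, $W$, $N$, $\fg$, $G$, $\rho$
and $\Gamma$ refer to $\A_\infty$, and $\pi=\pi_1(N)$.

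\begin{definition}
The fiber $N$ is \emph{tame} if, for every $s\in\R$, the inclusion of the left
invariant forms $\ext\fg^*\subset\Omega^*(G)^\Gamma$ induces an isomorphism on
the cohomology of $d+s(\tr\ad)\wedge$.
\end{definition}

\begin{proposition}\label{compare}
If every fiber is tame, then $H_0^*(\A_\infty)\cong H_B^*(M,\F_0)$ and
$\sign(\A_\infty)=\sign_B(M,\F_0)$.
\end{proposition}

\begin{proof}
Give all complexes the differential $d+s\tau_\infty\wedge$. For a small ball
$U$ in a complement of $\fg$ in $E$, the map
\begin{equation}\label{tube}
\Phi:U\times N\to P,\qquad \Phi(y,x)=\exp(X_{0,y})\,x,
\end{equation}
is a local trivialization of $\varpi$. Let $\xi_t$ be the pullback of
$\omega_0$ by $(y,x)\mapsto\exp(tX_{0,y})x$. By (\ref{structure}),
$\partial_t\xi_t=dy-c_0(y,\xi_t)$ and $\xi_0=\omega_0|_N$, and here $c_0$
depends only on $t$ and $y$. Hence
$\Phi^*\omega_0=a(y)\,dy+b(y)\,\omega_0|_N$ for matrix functions $a$ and $b$.

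So over $U$ the complex $\widehat\Omega(\A_\infty)$ is
$\Omega^*(U)\otimes\ext\fg^*$, and $\widehat\Omega(\A_0)$ is the basic complex
of the foliation with leaves $\{y\}\times L$, where $L$ is a leaf in $N$. The
closed form $\tau_\infty$ differs from $\tr\ad$ by the differential of a
function on $U$, which can be removed by conjugation. By the Poincar\'e lemma
in $y$ and tameness, the inclusion
$\widehat\Omega(\A_\infty)\subset\widehat\Omega(\A_0)$ is a quasi-isomorphism
over $U$. Both are complexes of fine sheaves on $W$, so the quotient $C$ of the
complexes of global sections is acyclic.

Let $C_B$ be the subcomplex of $SO(q)$-basic elements of $C$. Filter $C$ by the
degree in $\ext(\R^q)^*$. As for the de Rham complex of a principal bundle,
averaging over $SO(q)$ shows that the spectral sequence has
$E_2=H^*(C_B)\otimes H^*(\mathfrak{o}(q))$. The lowest nonzero group $H^j(C_B)$
would survive, so $C_B$ is acyclic. Taking invariants of the finite group
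$O/SO(q)$, we find that $\Omega(\A_\infty)\subset\Omega(\A_0)$ is a
quasi-isomorphism.

The case $s=0$ is the first assertion. In the oriented case, $s=1$ and Lemma
\ref{hodge}(3) give $\tau_\infty-\tau_0=d\log u$ for a positive basic function
$u$. Multiplication by $u^s$ then induces isomorphisms
$H_s^*(\A_\infty)\to H_s^*(\A_0)$. They respect products, and for $s=1$ they
send $[\nu]$ to $[u\nu]$, a positive multiple of $[\nu]$. So the signatures
agree.
\end{proof}

We give two criteria for tameness.

\begin{lemma}\label{bounded}
If $\Ad\Gamma$ is bounded, then $N$ is tame.
\end{lemma}

\begin{proof}
By cocompactness $\Ad G$ is bounded. So $G$ has a bi-invariant metric, and
$\tr\ad=0$. Let $V_1,\dots,V_n$ be an orthonormal frame of left invariant
fields. The operator $\sum\mathcal{L}_{V_j}^2$ on
$\Omega^*(G)^\Gamma=C^\infty(\overline\Gamma\backslash G)\otimes\ext\fg^*$ is
elliptic and self-adjoint, and it is chain homotopic to zero by Cartan's
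formula. Its kernel therefore computes the cohomology. This kernel is the
complex of right invariant forms fixed by $\Ad\Gamma$. The closure of $\Ad G$
is compact and acts trivially on $H^*(\fg)$, so the bi-invariant forms compute
the cohomology of this complex. They also compute that of $\ext\fg^*$.
\end{proof}

When $\fg$ is solvable, we put $\Ad$ in triangular form over $\C$ and write
$\alpha:G\to(\C^*)^{\dim\fg}$ for its diagonal.

\begin{lemma}\label{mostow}
If $\fg$ is solvable and $\alpha(\Gamma)$ is dense in $\alpha(G)$, then $N$ is
tame.
\end{lemma}

\begin{proof}
We reduce to Mostow's theorem (\cite{Ms}, \cite[Theorem 7.26]{Ra}). It states
that if $\Lambda$ is a lattice in a simply connected solvable group $G'$, and
$V$ is a finite-dimensional $G'$-module such that $\Lambda$ and $G'$ have the
same Zariski closure in $GL(\fg'\oplus V)$, then the map
\begin{equation}\label{mostowiso}
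H^*(\fg';V)\longrightarrow H^*(\fg';C^\infty(\Lambda\backslash G')\otimes V)
\end{equation}
is an isomorphism.

Let $\mathbf{H}\subset\mathbf{G}$ be the complex Zariski closures of $\Gamma$
and $G$ in the triangular representation $\Ad\oplus(\det\Ad)^s$. By hypothesis
they have the same diagonal part. So each rational character of $\mathbf{H}$
extends uniquely to $\mathbf{G}$. By Chevalley's theorem, $\mathbf{H}$ is the
stabilizer of a line in a rational representation of $\mathbf{G}$. After
twisting by a character, it is the stabilizer of a vector $u$. The orbit $Gu$
is compact. Hence $G$ acts on its span as a bounded connected solvable group,
that is, by a sum of characters. The characters that occur in $u$ are trivial
on $\mathbf{H}$, so they are trivial. Thus $\mathbf{H}=\mathbf{G}$.

It follows that the identity component $\overline\Gamma{}^0$ is normal in $G$.
Let $\mathfrak{a}$ be its Lie algebra. Then
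$\Lambda=\overline\Gamma/\overline\Gamma{}^0$ is a lattice in the simply
connected group $G'=G/\overline\Gamma{}^0$. Let $\C_s$ be the module defined by
$s\tr\ad$. The inclusion that we must study is that of the Lie algebra cochains
of $\fg$ with values in $\C_s$ into those with values in
$C^\infty(\Lambda\backslash G')\otimes\C_s$. On the second terms of the
Hochschild--Serre spectral sequences for $\mathfrak{a}$, it induces
(\ref{mostowiso}) with $V=H^*(\mathfrak{a};\C_s)$. Since $\fg'\oplus V$ is a
rational $\mathbf{G}$-module, Mostow's theorem applies.
\end{proof}

So far this section has not used the fact that $\A_\infty$ is a limit. The next
lemma expresses that fact in terms of groups. Passing to a further subsequence
does not change $\A_\infty$.

\begin{lemma}\label{approx}
After passing to a subsequence, there are an ideal $\fh\subset\fg$, simply
connected groups $G_k$ with Lie algebras $\fh_k\subset E$, normal subgroups
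$\Delta_k\subset\pi$, and homomorphisms $\rho_k:\Delta_k\to G_k$ and
$m_k:\pi\to\Aut(G_k)=\Aut(\fh_k)$ with the following properties.
\begin{enumerate}
\item The spaces $\fh_k$ and their brackets converge to $\fh$, and $\fg/\fh$ is
nilpotent.
\item The image of $\rho_k$ is dense, $m_k=\Ad\circ\rho_k$ on $\Delta_k$, and
$\rho_k(\gamma\delta\gamma^{-1})=m_k(\gamma)(\rho_k(\delta))$ for
$\gamma\in\pi$ and $\delta\in\Delta_k$.
\item For each $\gamma\in\pi$ we have $m_k(\gamma)\to\Ad\rho(\gamma)|_\fh$.
\item For each $a\in G$ there are $\gamma_k\in\pi$ with
$m_k(\gamma_k)\to\Ad a|_\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $W$ in a Euclidean space, apply $\Pi_k$ to the components of $\varpi$,
and retract onto $W$. For large $k$ this gives submersions $\varpi_k:P\to W$
that are constant on the leaves of $\widehat\F_k$ and converge to $\varpi$ in
$C^\infty$. The fiber $N_k$ of $\varpi_k$ over $\varpi(N)$ is a graph over $N$
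and converges to $N$; in this way $\pi_1(N_k)=\pi$. The leaf closures of
$\widehat\F_k$ in $N_k$ are the fibers of a fibration $N_k\to Z_k$ onto a
closed manifold.

The bundles $\fk(\A_k)$ are parallel for the convergent connections $\nabla^k$.
Along a subsequence they converge at one point, and therefore in $C^\infty$, to
a $\nabla^0$-parallel subbundle of $\fk(\A_\infty)$. The orthogonal projection
of $E$ onto $\fk(\A_k)$ has entries in $\A_k$, so its limit has entries in
$\A_\infty$. Thus on $N$ the limit bundle is a constant subspace
$\fh\subset\fg$. Since it is parallel, $\fh$ is an ideal. We let $\fh_k$ be the
fiber of $\fk(\A_k)$ at the base point of $N_k$.

Choose a basis of the orthogonal complement of $\fh$ in $\fg$, and project it
orthogonally to $\omega_k(TN_k)$ at each point of $N_k$. This gives basic
$E$-valued functions on $N_k$ that converge in $C^\infty$ to constants. The
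corresponding vector fields are tangent to $N_k$ and project to a frame on
$Z_k$. By (\ref{structure}), the structure functions of this frame converge to
the structure constants of $\fg/\fh$, and their derivatives of every positive
order along the frame tend to zero. Declare the frame orthonormal. The
manifolds $Z_k$ then have uniformly bounded curvature, with uniformly bounded
derivatives.

We claim that the diameter of $Z_k$ tends to zero. Let $f_k$ be the distance in
$Z_k$ from the base point, pulled back to $N_k$. Define $\Phi_k:U\times N_k\to
P$ as in (\ref{tube}), using $X_{k,y}$. Extend $f_k$ to $P$ as
$\varphi(y)f_k(x)$ in these coordinates, where $\varphi\in C_c^\infty(U)$ and
$\varphi(0)=1$. The extensions are uniformly Lipschitz and are fixed by
$\Pi_k$. So every uniform limit of them is fixed by $\Pi_\infty$. Such a limit
is constant on $N$ and vanishes at the base point. This proves the claim.

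By Gromov's theorem on almost flat manifolds \cite{Gr}, $Z_k$ is finitely
covered by a nilmanifold for large $k$, so $\pi_2(Z_k)=0$. Next, pull the
frames back by the exponential maps to a fixed small ball. A subsequence
converges to a left invariant frame on a local Lie group with Lie algebra
$\fg/\fh$. The local deck transformations preserve the frames, and their orbits
become dense. So their limits are exactly the small left translations. For
manifolds of bounded curvature, such a limit of local fundamental groups has
nilpotent Lie algebra \cite[Section 3]{Fu2}. This proves (1).

Since $\pi_2(Z_k)=0$, the fundamental group $\Delta_k$ of the leaf closure
through the base point of $N_k$ is a normal subgroup of $\pi$. This leaf
closure carries a Lie $\fh_k$-foliation with dense leaves; let $\rho_k$ be its
holonomy. Let $m_k(\gamma)$ be the inverse of parallel transport in $\fk(\A_k)$
along $\gamma$. The flow used in the proof of Lemma \ref{flat} moves the leaf
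closure around $\gamma$, inside $N_k$. The resulting diffeomorphism acts on
$\Delta_k$ by $\delta\mapsto\gamma^{-1}\delta\gamma$, and pulls $\omega_k$ back
to $m_k(\gamma)^{-1}\omega_k$. With Lemma \ref{flat}, this proves (2); compare
\cite[Section 2]{N1}. Property (3) holds because the connections converge.

For (4), take a path in $N$ from the base point whose development in $G$ ends
at $a$. The inverse of parallel transport along its copy in $N_k$ tends to
$\Ad a|_\fh$. Since the diameter of $Z_k$ tends to zero, we may continue by a
path of length $o(1)$ in $N_k$ to the leaf through the base point, and then
return along that leaf. The first addition changes the transport by $o(1)$. The
second does not change it, however long it is.
\end{proof}

\begin{lemma}\label{solvable}
Suppose that a leaf closure of $\F_0$ has virtually polycyclic fundamental
group. Then $\fh_k$ is solvable for large $k$, the algebra $\fg$ is solvable,
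and $\pi$ is virtually polycyclic.
\end{lemma}

\begin{proof}
The leaf closures of $\widehat\F_0$ are all diffeomorphic. One of them is a
principal bundle over the given leaf closure, with compact structure group
\cite[Chapter 5]{Mo}. So they too have virtually polycyclic fundamental group.
The homotopy sequence of $N\to\overline\Gamma\backslash G$ shows that
$\Delta=\rho^{-1}(\overline\Gamma{}^0)$ is virtually polycyclic and that
$\pi/\Delta=\overline\Gamma/\overline\Gamma{}^0$. In particular $\ker\rho$ is
virtually solvable, and $\overline\Gamma{}^0$ is solvable.

If the $\fh_k$ are solvable, then so are $\fh$ and $\fg$. In that case
$\pi/\Delta$ is the fundamental group of a compact solvmanifold, so is
polycyclic \cite[Chapter III]{Ra}, and we are done. Suppose instead that, along
a subsequence, the quotient $\fs_k$ of $\fh_k$ by its radical is nonzero. We
may assume that the radicals converge. Their limit is solvable, and is an ideal
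of $\fg$ by Lemma \ref{approx}(4). Let $\fl$ be the quotient of $\fh$ by this
ideal. Then $\fs_k\to\fl$, and $m_k$ induces homomorphisms
$\sigma_k:\pi\to\Aut(\fs_k)$ that converge to $\sigma=\Ad\circ\rho$ acting on
$\fl$.

By Lemma \ref{approx}(2), the closure of $\sigma_k(\pi)$ contains all inner
automorphisms. Consequently,
\begin{equation}\label{normal}
\text{every virtually solvable normal subgroup of $\sigma_k(\pi)$ is trivial.}
\end{equation}
Indeed, the Lie algebra of the closure of such a subgroup is a solvable ideal
of $\fs_k$. So the subgroup is discrete, hence commutes with the inner
automorphisms, hence is trivial.

Let $\fs$ be the quotient of $\fg$ by its radical, and $S$ its adjoint group.
The kernel $R$ of $G\to S$ is solvable. Since $\fg/\fh$ is nilpotent, $\fs$ is
a quotient of $\fl$. Let $\Lambda$ be the image of $\Gamma$ in $S$. Applying
(\ref{normal}) first to the image of $\ker\rho$ and then to that of
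$\Gamma\cap R$, we see that the $\sigma_k$, and hence $\sigma$, factor through
$\Lambda$.

We now use Auslander's theorem \cite[Theorem 8.24]{Ra}: if a closed subgroup
has solvable identity component, so does the closure of its image modulo a
closed connected solvable normal subgroup. The property also survives division
by a discrete center, since enlarging a subgroup by central elements does not
change its commutators. Hence $\overline\Lambda{}^0$ is solvable. By
(\ref{normal}), $\Lambda\cap\overline\Lambda{}^0$ is killed by every
$\sigma_k$. It therefore acts trivially on $\fl$ and on $\fs$, so it is
trivial. Thus $\Lambda$ is a cocompact lattice in $S$.

It follows that $\overline\Gamma\cap R$ is open in $\overline\Gamma$ and
cocompact in $R$. Its dense subgroup $\Gamma\cap R$ acts trivially on $\fl$. So
the radical of $G$ acts on $\fl$ through a compact group, and $\fl$ is a
semisimple $\fg$-module. Hence $\fl=\fs\oplus\fz$ is a direct sum of
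$G$-invariant ideals.

Semisimple subalgebras are stable under deformation of the bracket \cite{PaR}.
Precisely, after changing the linear identifications $\fs_k\cong\fl$ by maps
that tend to the identity, we may assume that the bracket of $\fs_k$ agrees
with that of $\fl$ on $\fs\times\fl$. Then $\fs$ and $\fz$ are ideals of the
semisimple algebra $\fs_k$, and $\fs$ is the only ideal complementary to $\fz$.
For large $k$ and $\gamma$ in a finite generating set, the ideal
$\sigma_k(\gamma)\fs$ is complementary to $\fz$, so it equals $\fs$.

By restriction to $\fs$ we obtain homomorphisms $\Lambda\to S$ that have dense
image and converge to the inclusion. But by Weil's theorem \cite{W}, every
homomorphism near the inclusion of a cocompact lattice has discrete image. So
$S$ is trivial. Then $\sigma_k$ is trivial, which contradicts $\fs_k\neq0$.
\end{proof}

The first step of the next proof refines an argument of Meigniez and Nozawa on
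the automorphisms of a dense polycyclic subgroup; see \cite[Section 4]{N1}.

\begin{lemma}\label{roots}
Under the hypothesis of Lemma \ref{solvable}, $\alpha(\Gamma)$ is dense in
$\alpha(G)$.
\end{lemma}

\begin{proof}
Choose a finite chain of normal subgroups of $\pi$ whose successive quotients
are finite or finitely generated abelian. For $\gamma\in\pi$, let
$\Sigma(\gamma)$ be the finite set of eigenvalues of conjugation by $\gamma$ on
the complexifications of the abelian quotients. If $A'\subset A$ are any normal
subgroups of $\pi$ with $A/A'$ abelian, then intersecting with the chain shows
that the eigenvalues of $\gamma$ on $(A/A')\otimes\C$ lie in $\Sigma(\gamma)$.

The homomorphism $\rho_k$ maps each term $\Delta_k^{(j)}$ of the derived series
onto a dense subgroup of $G_k^{(j)}$. By Lemma \ref{approx}(2), we get
$\pi$-equivariant surjections
\begin{equation*}
\left(\Delta_k^{(j)}/\Delta_k^{(j+1)}\right)\otimes\R\longrightarrow
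\fh_k^{(j)}/\fh_k^{(j+1)}.
\end{equation*}
Since $\fh_k$ is solvable, all eigenvalues of $m_k(\gamma)$ lie in
$\Sigma(\gamma)$. Put $m=\Ad\circ\rho$ acting on $\fh$. By Lemma
\ref{approx}(3), for each $\gamma$ we have $\tr m_k(\gamma)=\tr m(\gamma)$ when
$k$ is large. By the Hilbert basis theorem, applied to the variety of
representations of $\pi$, finitely many of these equations imply all the
others. So for large $k$, the maps $m_k(\gamma)$ and $m(\gamma)$ have the same
characteristic polynomial for \emph{every} $\gamma\in\pi$.

The eigenvalues of $G$ on $\fg/\fh$ all equal $1$. Let $C$ be the closure of
$\alpha(\Gamma)$. By the last paragraph and Lemma \ref{approx}(4), every
$\alpha(a)$ with $a\in G$ lies in $wC$ for some permutation $w$ of the
coordinates. So the connected group $G$ is a finite union of the closed
subgroups $\alpha^{-1}(wC)$, and it equals one of them. Then
$C\subset\overline{\alpha(G)}\subset wC$. Since $w$ has finite order, both
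inclusions are equalities.
\end{proof}

We call a foliation \emph{transversely compact} if some compact set meets every
leaf.

\begin{theorem}[Basic Stability Theorem]\label{stability}
Let $\F$ be a Riemannian foliation on a closed, connected manifold $M$, defined
by $g\in\mathcal{R}_q(M)$. Suppose that one of the following holds:
\begin{enumerate}
\item some leaf closure of $\F$ has virtually polycyclic fundamental group;
\item the lift of $\F$ to the universal cover of $M$ is transversely compact.
\end{enumerate}
Then $g$ has a neighborhood in $\mathcal{R}_q(M)$ in which every foliation
$\F'$ satisfies
\begin{equation*}
\chi_B(M,\F')=\chi_B(M,\F),\qquad\sign_B(M,\F')=\sign_B(M,\F),
\end{equation*}
and $\dim H_B^j(M,\F')\leq\dim H_B^j(M,\F)$ for all $j$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $g_k\to g_0=g$ in which every term violates the
conclusion. Form $\A_\infty$ along a subsequence. By Theorem \ref{limit} and
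Proposition \ref{compare}, we have a contradiction if every fiber $N$ is tame.
In case (1) this follows from Lemmas \ref{mostow}, \ref{solvable} and
\ref{roots}.

In case (2), let $\widetilde P$ be a component of the pullback of $P$ to the
universal cover of $M$. Its foliation is transversely compact. Along an
$O$-orbit, the parallel sections of $\fk(\A_\infty)$ are the equivariant ones,
and these are single-valued. Loops in an orbit generate $\pi_1(\widetilde P)$,
so the flat bundle $\fk(\A_\infty)$ becomes trivial on $\widetilde P$. Its
parallel sections are $E$-valued functions that are constant on the leaves, and
they are therefore bounded. So the monodromy group is bounded. By Lemma
\ref{flat} it contains $\Ad\Gamma$, and Lemma \ref{bounded} applies.
\end{proof}

\begin{remark}
For a fibration with connected fibers, (1) is a condition on the fiber alone,
and (2) says that the base has finite fundamental group. By the transverse
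Myers theorem \cite{He}, (2) also holds if the transverse Ricci curvature is
positive. If $\F$ satisfies (1) or (2) and has no basic cohomology in odd
degrees, the theorem shows that every basic Betti number is constant near $\F$.
\end{remark}

\begin{corollary}\label{invariance}
If $\pi_1(M)$ is virtually polycyclic, or if $\min(p,q)\leq1$, then $\chi_B$
and $\sign_B$ are invariant under all deformations.
\end{corollary}

\begin{proof}
If $\pi_1(M)$ is virtually polycyclic, so is $\pi_1(P)$. A leaf closure
$L\subset P$ is a fiber of a fibration, so the kernel of $\pi_1(L)\to\pi_1(P)$
is central. This kernel is finitely generated, because $\pi_1(L)$ is finitely
generated and its image is finitely presented. Thus $\pi_1(L)$ is virtually
polycyclic. It maps onto a subgroup of finite index in the fundamental group of
a leaf closure in $M$. So every Riemannian foliation on $M$ satisfies (1).

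The same is true if $p\leq1$, since the leaf closures are then finitely covered
by tori \cite{Ca}. If $q=1$ and $\F$ is transversely oriented, the class of the
nonsingular closed form $\nu$ is nonzero, and it spans $H_B^1$ by Lemma
\ref{hodge}(3). Hence $\chi_B=0$. In the nonorientable case, passing to the
double cover shows that $\chi_B=1$. Deformations preserve transverse
orientability.
\end{proof}

\begin{corollary}
Let $M$ be simply connected. If $\chi_B(M,\F)\neq0$, then every deformation of
$\F$ has a closed leaf. All deformations of $\F$ that have finitely many closed
leaves have the same number of them.
\end{corollary}

\begin{proof}
Every Riemannian foliation on $M$ is a Killing foliation. For such a foliation,
$\chi_B$ is the Euler characteristic of the space of closed leaves
\cite[Section 7]{CT}. Now apply Corollary \ref{invariance}.
\end{proof}

\section{Deformations of surface bundles}

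The proof of Lemma \ref{roots} suggests where to look for a counterexample: the
eigenvalues of the monodromy should move. We arrange this with flat transverse
metrics. A foliation with such a metric is defined by local submersions to
$\R^q$ that differ by Euclidean isometries, and it has a holonomy group
$\Gamma\subset\R^q\rtimes O(q)$.

\begin{lemma}\label{euclid}
Suppose that $\F$ is transversely flat and that $\Gamma$ contains the
translations by $\Z^q$. Let $K$ be the closure of the image of $\Gamma$ in
$O(q)$. Then
\begin{equation*}
H_B^*(M,\F)\cong\left(\ext(\R^q)^*\right)^K
\quad\text{and}\quad\chi_B(M,\F)=\int_K\det(I-k)\,dk,
\end{equation*}
where $dk$ is the Haar probability measure.
\end{lemma}

\begin{proof}
The developing map from the universal cover of $M$ to $\R^q$ is a Riemannian
submersion for a complete metric. It is thus a fibration with connected fibers,
and the basic forms are the $\Gamma$-invariant forms on $\R^q$. Such a form
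$\beta$ is $\Z^q$-periodic. Its mean value $\overline\beta$ is the limit of its
averages over large balls, so is a $K$-invariant constant form. By Fourier
series and Liouville's theorem, the equation $\Delta\zeta=\beta-\overline\beta$
has exactly one bounded solution of mean zero. By uniqueness, $\zeta$ is
$\Gamma$-invariant and the map $\beta\mapsto\zeta$ commutes with $d$. So
$\beta\mapsto d^*\zeta$ is a chain homotopy between the identity and the mean
value. This proves the first formula, and the second follows by taking
characters.
\end{proof}

We now construct the manifold, for $q\geq2$. The idea of enlarging a holonomy
group by gluing along closed transversals is due to Meigniez \cite{Me}. We
change a basis of $\R^q$ one vector at a time, which keeps the leaves
two-dimensional.

Let $x=(x_1,\dots,x_q)$ be coordinates on $T^q=\R^q/\Z^q$, and $(u,v)$
coordinates on $T^2$. For $1\leq j\leq q$, let $M_j$ be a copy of
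$T^2\times T^q$. The projection $M_j\to T^q$ has the two disjoint sections
\begin{equation*}
\Sigma_j^-=\{u=0,\ v=0\},\qquad \Sigma_j^+=\{u=\tfrac12,\ v=x_j\}.
\end{equation*}
The normal coordinates $(u,v)$ and $(u-\frac12,v-x_j)$ identify disjoint
neighborhoods of these sections with $D^2\times T^q$. Choose cutoff functions
$\varphi^\pm$ that are supported in these neighborhoods and equal $1$ near the
sections. The closed form
\begin{equation*}
\eta_j=dv-d(\varphi^-v)-d\left(\varphi^+(v-x_j)\right)
\end{equation*}
vanishes near $\Sigma_j^-$ and equals $dx_j$ near $\Sigma_j^+$.

Let $J$ be the diagonal matrix with entries $1,\dots,1,(-1)^q$. For $j<q$, join
$M_j$ to $M_{j+1}$ by a fiberwise connected sum along $\Sigma_j^+$ and
$\Sigma_{j+1}^-$, covering the identity of $T^q$. Close the chain by a
fiberwise connected sum along $\Sigma_q^+$ and $\Sigma_1^-$, covering
$x\mapsto Jx$. We make all the sums inside the sets where $\varphi^\pm=1$, and
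compatibly with the orientations of the fibers. The result is a closed manifold
$M$ of dimension $q+2$. If $q$ is even, then $M$ fibers over $T^q$. The fiber
is a closed chain of $q$ tori, that is, a surface of genus $q+1$.

\begin{proposition}\label{family}
For $A\in SO(q)$ near $I$ there are transversely flat Riemannian foliations
$\F_A$ of codimension $q$ on $M$, whose transverse metrics depend smoothly on
$A$, such that
\begin{equation*}
H_B^*(M,\F_A)\cong\left(\ext(\R^q)^*\right)^{AJ}.
\end{equation*}
If $q$ is even, then $\F_I$ is the foliation by the fibers of $M\to T^q$.
\end{proposition}

\begin{proof}
Let $A_j$ be the matrix with columns $Ae_1,\dots,Ae_j,e_{j+1},\dots,e_q$, so
that $A_0=I$ and $A_q=A$. On $M_j$ consider the closed $\R^q$-valued form
\begin{equation*}
\theta_j=A_{j-1}\,dx+(Ae_j-e_j)\,\eta_j.
\end{equation*}
It equals $A_{j-1}\,dx$ near $\Sigma_j^-$ and $A_j\,dx$ near $\Sigma_j^+$.
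Hence $\theta_j=\theta_{j+1}$ on the $j$th neck for $j<q$, and
$\theta_q=AJ\theta_1$ on the last neck. For $A=I$ we have $\theta_j=dx$, so
each $\theta_j$ has rank $q$ everywhere when $A$ is near $I$.

The local primitives of the $\theta_j$ are therefore submersions that differ by
isometries. They define $\F_A$, and the transverse metric $|\theta_j|^2$ is a
polynomial in the entries of $A$. The linear part of the holonomy group is
generated by $AJ$. The holonomy group contains $\Z^q$, since these are the
periods of $\theta_1$ on a section parallel to $\Sigma_1^-$. Now apply Lemma
\ref{euclid}.
\end{proof}

\begin{theorem}\label{jump}
For all $p,q\geq2$ there is a closed manifold $M$ with a smooth family $\F_t$,
$|t|<\varepsilon$, of Riemannian foliations of dimension $p$ and codimension
$q$ such that
\begin{equation*}
\chi_B(M,\F_0)=0\quad\text{and}\quad\chi_B(M,\F_t)>0\ \text{ for }t\neq0.
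\end{equation*}
\end{theorem}

\begin{proof}
In Proposition \ref{family}, let $A$ be the rotation by the angle $t$ in each
of the planes spanned by $e_{2j-1}$ and $e_{2j}$, for $2j\leq q$. For $t=0$ the
group $K$ fixes $e_1$, so the integral in Lemma \ref{euclid} vanishes. For
small $t\neq0$ the matrix $AJ$ fixes no nonzero vector. The function
$\det(I-k)$ is nonnegative on $O(q)$ and positive at $AJ$, so the integral is
positive. This settles the case $p=2$. For larger $p$, multiply the manifold
and its leaves by $T^{p-2}$.
\end{proof}

We close by working out the lowest cases.

\begin{example}
Let $q=2$. Then $M$ is a four-manifold, and $\F_0$ is a fibration over $T^2$
with fibers of genus three. The basic Betti numbers are $1,2,1$ for $t=0$ and
$1,0,1$ for $t\neq0$, so $\chi_B$ jumps from $0$ to $2$. The fibration has
basic vector fields that are nowhere tangent to it. By the Hopf Index Theorem
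of \cite{BPR}, no other member of the family has one. By Theorem
\ref{stability}, no such jump can occur at a surface bundle over a surface
whose fiber is a sphere or a torus, or whose base is a sphere.

It is observed in \cite{BPR} that $\chi_B$ cannot in general be the integral of
a basic Euler class, because $H_B^q$ may vanish. Here $H_B^2\neq0$ for all $t$,
and there is a further obstruction. No quantity that depends continuously on a
foliation and a bundle-like metric can equal $\chi_B$ throughout this family.
In particular, $\chi_B$ is not the integral over $M$ of a universal smooth
expression in their jets.
\end{example}

\begin{example}
Let $q=4$, and identify $\R^4$ with $\C^2$. The fibration $\F_I$ has basic
signature $0$. For small $t\neq0$, the matrix
$A=\mathrm{diag}(e^{it},e^{-it})$ fixes all self-dual two-forms and a line of
anti-self-dual ones. Hence $\sign_B(M,\F_A)=2$. In the same way,
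$A=\mathrm{diag}(e^{it},e^{it})$ gives $\sign_B(M,\F_A)=-2$. All of these
foliations are transversely K\"ahler.

Even the parities are not preserved. Join two copies of $M$ by a fiberwise
connected sum along sections near which $\theta_1=dx$. Deform the two copies by
matrices near $I$ that together generate a dense subgroup of $U(2)$. By Lemma
\ref{euclid}, the basic cohomology is then spanned by the powers of the
K\"ahler form, so $\chi_B=3$ and $\sign_B=1$.
\end{example}

\begin{remark}
We have not described all the foliations at which a jump occurs. For instance,
we do not know whether a fibration over a hyperbolic surface can be deformed
into a Riemannian foliation with dense leaves.
\end{remark}

\end{document}
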